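\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1 (lower bound)}
\newtheorem*{thm2}{Theorem 2 (finite form)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{The sharp logarithm between restricted and strong type\\ Fourier extension estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much can be lost when an $\ell^r\to L^p$ extension estimate for a set of $N$ integers is tested only on characteristic functions. Dyadic pigeonholing bounds the loss by $(\log N)^{1-1/r}$. We show that this order is attained whenever $p>2$ and $r>p'$, and that the loss is bounded otherwise. For each $p>2$ we also construct a set of integers which is not a $\Lambda(p)$ set, although each of its finite subsets has a half with bounded $\Lambda(p)$ constant. In particular, bounded hereditary additive energy does not imply the $\Lambda(4)$ property.
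\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification. 42A55, 43A46, 11B30}}

\section{Introduction}

Let $A$ be a finite set of integers, let $1\le p,r<\infty$, and write $e(x):=e^{2\pi i x}$. The extension problem for $A$ asks for the best constant $K_{r,p}(A)$ in the inequality
\begin{equation}\label{eq:ext}
\Big\|\sum_{n\in A}a_ne(nx)\Big\|_{L^p(\T)}\le K_{r,p}(A)\,\|a\|_{\ell^r}.
\end{equation}
Following Rudin \cite{R}, for $p>2$ we call $K_{2,p}(A)$ the $\Lambda(p)$ constant of $A$. An infinite set is a $\Lambda(p)$ set if its finite subsets have uniformly bounded $\Lambda(p)$ constants.

We let $R_{r,p}(A)$ denote the best constant in (\ref{eq:ext}) when $a$ is required to be the characteristic function of a subset of $A$. For even $p$ this is a purely combinatorial quantity. For example, if $E(B)$ is the number of solutions of $n_1+n_2=n_3+n_4$ in $B$, then
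\[R_{2,4}(A)^4=\max_{\emptyset\neq B\subseteq A}\frac{E(B)}{|B|^2}\]
is the hereditary additive energy of $A$. Counting arguments give bounds for $R_{r,p}$, and one would like to know how well these control $K_{r,p}$. We therefore define
\[\mathcal{G}_{r,p}(N):=\sup\Big\{\frac{K_{r,p}(A)}{R_{r,p}(A)}: A\subset\Z,\ 1\le|A|\le N\Big\}.\]
We write $X\ll Y$ if $X\le CY$ for a constant $C$ depending only on $p$, $r$ and parameters fixed in terms of them, and $X\asymp Y$ if $X\ll Y\ll X$. Conjugate exponents are denoted by primes.

The comparison lemma of de Dios Pont, Greenfeld, Ivanisvili and Madrid \cite{DGIM} gives $\mathcal{G}_{r,p}(N)\ll\log N$. They remark that the exponent of the logarithm is probably not sharp, and leave the sharp exponent undetermined. For subsets of the discrete cube, Kirshner and Samorodnitsky \cite{KS} proved $K_{2,4}^4\ll(\log N)^3R_{2,4}^4$. A more careful use of dyadic pigeonholing gives $\mathcal{G}_{r,p}(N)\ll(\log N)^{1/r'}$; see Gressman, Guo, Pierce, Roos and Yung \cite{GGPRY}. For general linear operators, an example of rank one shows that this cannot be improved. For characters, we know of no earlier example showing that $\mathcal{G}_{r,p}$ is unbounded. To attain the upper bound one needs about $\log N$ disjoint subsets of $A$, of very different sizes, whose exponential sums are all nearly extremal and all correlate with a single function in $L^{p'}$.

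We construct such sets from Riesz products. Our starting point is a perturbation of the Hausdorff--Young inequality on $\Z/11\Z$ whose extremizer is known exactly. The perturbation depends on a phase. The phase does not affect the sharp constant, but it does affect the typical size of the extremal coefficients. We iterate this inequality over many digits and let quadratic residues control the phases. This spreads the extremal coefficients over about $\log N$ dyadic scales. A function that lives on a single scale must pass through a long sequence of Fourier-uniform sets of density one half, and it loses a definite factor at each of them. Finally, we replace weights by sets through random sampling.

We obtain the following results.

\begin{theorem}\label{thm:main}
Let $1\le p,r<\infty$ and $N\ge2$. If $p>2$ and $r>p'$, then
\[\mathcal{G}_{r,p}(N)\asymp(\log N)^{1-1/r}.\]
In all other cases, $\mathcal{G}_{r,p}(N)\asymp1$.
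\end{theorem}

The upper bounds hold in every abelian group, so this determines the sharp exponent in the comparison lemma of \cite{DGIM} for all $p$ and $r$. When $r=2$, the restricted constant can also be kept bounded, in the following strong sense.

\begin{theorem}\label{thm:lambda}
For every $p>2$ there is a constant $C$ such that, for every $N\ge2$, some $A\subset\Z$ with $|A|\le N$ satisfies $K_{2,p}(A)\ge C^{-1}\sqrt{\log N}$ and
\begin{equation}\label{eq:half}
\text{every finite $B\subseteq A$ has a subset $B'$ with $|B'|\ge|B|/2$ and $K_{2,p}(B')\le C$.}
\end{equation}
There is also an infinite set of positive integers which satisfies (\ref{eq:half}) and is not a $\Lambda(p)$ set.
\end{theorem}

Removing halves repeatedly, we see that (\ref{eq:half}) implies $\|\sum_{n\in B}e(nx)\|_{L^p}\ll|B|^{1/2}$ for every finite $B\subseteq A$. Thus the $\Lambda(p)$ property cannot be tested on characteristic functions. In particular, there is a set which is not $\Lambda(4)$ although $E(B)\ll|B|^2$ for all of its finite subsets.

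Theorem \ref{thm:lambda} should be compared with Pisier's theorem (\cite{P}; see also \cite{HY}) that a set is a Sidon set as soon as each finite subset contains a fixed proportion with bounded Sidon constant. The analogous statement for $\Lambda(p)$ sets fails for every $p>2$.

Both theorems also hold for subsets of the discrete cube, as we show in Section \ref{sec:cube}. The correct factor in the inequality of \cite{KS} is therefore $(\log N)^2$.

\section{A Sharp Comparison Theorem for Sets of Integers}\label{sec:main}

We first dispose of the routine parts of Theorem \ref{thm:main}. Let $|A|=N$ and $\|a\|_{\ell^r}=1$. The coefficients of modulus at most $1/N$ contribute at most $1\le R_{r,p}(A)$ to (\ref{eq:ext}). The others fall into $O(\log N)$ sets $B_k=\{2^{-k-1}<|a|\le2^{-k}\}$. By convexity, $B_k$ contributes at most $4\cdot2^{-k}|B_k|^{1/r}R_{r,p}(A)$. H\"older's inequality now gives $\mathcal{G}_{r,p}(N)\ll(\log N)^{1/r'}$.

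If $p>2$ and $r\le p'$, then $K_{r,p}=R_{r,p}=1$ by the Hausdorff--Young inequality. If $p\le2$, then $K_{r,p}(A)\le\max(1,N^{1/2-1/r})$. By Khintchine's inequality, some choice of signs has $\|\sum_A\pm e(nx)\|_{L^p}\gg N^{1/2}$. One of the two sign classes then shows that $R_{r,p}(A)\gg N^{1/2-1/r}$, so the ratio is again bounded.

It remains to prove the following.

\begin{thm1}
Let $p>2$ and $r>p'$. For every sufficiently large $L=2^m$ there is a set $A\subset\Z$ with $\log|A|\ll L$ and $K_{r,p}(A)\gg L^{1/r'}R_{r,p}(A)$.
\end{thm1}

We may construct $A$ in a cyclic group $\Z_n:=\Z/n\Z$ of odd order. Indeed, for $1<p<\infty$ and polynomials $f$ with spectrum in $\{0,\dots,n-1\}$, the Marcinkiewicz--Zygmund inequality \cite[Chapter X, \S7]{Z} states that $\|f\|_{L^p(\T)}^p\asymp n^{-1}\sum_{k\in\Z_n}|f(k/n)|^p$.

We regard a finite abelian group $\Gamma$ as the group of characters of its dual $G$. The norms $\ell^p$ use counting measure, the norms $L^p$ use normalized counting measure, and $\E$ denotes a uniform average. We fix an auxiliary exponent $q$ with
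\[p'<q<\min(2,r).\]

We begin with two standard lemmas. The first is the Stein--Tomas argument in a finite group, as in \cite{MT}. We need its constant to be close to $1$.

\begin{lemma}\label{lem:ST}
Let $T\subseteq\Z_M$ be nonempty, with $|\E_{t\in T}\,e(ty/M)|\le\sigma$ for all $y\ne0$. Put $s:=2p/q'>2$. Then
\[\Big\|\sum_{t\in T}a_te(ty/M)\Big\|_{\ell^p(\Z_M)}\le\Big(1+\sigma^{1-2/s}(M/|T|)^{2/s}\Big)|T|^{1/q'}\|a\|_{\ell^q}.\]
\end{lemma}

\begin{proof}
Call the operator $S$. Then $|T|^{-1}SS^*$ is the identity plus a convolution operator, which has norm at most $\sigma$ from $\ell^1$ to $\ell^\infty$ and at most $M/|T|$ on $\ell^2$. Hence $\|S\|_{2\to s}^2\le|T|(1+\sigma^{1-2/s}(M/|T|)^{2/s})$. We interpolate this with $\|S\|_{1\to\infty}\le1$.
\end{proof}

The second is the usual tensorization argument, stated for group extensions. Suppose that $\Omega$ lies in a coset of a subgroup $K\le\Gamma$. Then $|\sum_{\gamma\in\Omega}a(\gamma)\gamma|$ is a function on $G/K^\perp$. We call a weight $\omega:\Omega\to(0,\infty)$ \emph{$K$-admissible} if
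\[\Big\|\sum_{\gamma\in\Omega}a(\gamma)\gamma\Big\|_{\ell^p(G/K^\perp)}\le\|\omega a\|_{\ell^q(\Omega)}\quad\text{for all }a.\]
When $K$ is the whole group we simply say \emph{admissible}.

\begin{lemma}\label{lem:chain}
Let $\Omega\subseteq\Gamma$, and let $\omega'$ be an admissible weight on the image of $\Omega$ in $\Gamma/K$. For each coset $\gamma'$ in this image, let $\omega_{\gamma'}$ be a $K$-admissible weight on $\Omega\cap\gamma'$. Then the weight $\omega(\gamma):=\omega'(\gamma')\omega_{\gamma'}(\gamma)$, where $\gamma\in\gamma'$, is admissible on $\Omega$.
\end{lemma}

\begin{proof}
Let $F=\sum_\Omega a(\gamma)\gamma$, and let $F_{\gamma'}$ be the part of this sum over the coset $\gamma'$. The dual of $\Gamma/K$ is $K^\perp$, and for $y\in K^\perp$ we have $F(x+y)=\sum_{\gamma'}F_{\gamma'}(x)\gamma'(y)$. We apply the admissibility of $\omega'$ in $y$, and then take the $\ell^p$ norm over $x\in G/K^\perp$. Since $q\le p$, Minkowski's inequality gives
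\[\|F\|_{\ell^p(G)}\le\Big(\sum_{\gamma'}\omega'(\gamma')^q\|F_{\gamma'}\|_{\ell^p(G/K^\perp)}^q\Big)^{1/q}\le\|\omega a\|_{\ell^q}.\qedhere\]
\end{proof}

We now introduce the factors of our Riesz products. Put $b:=11$. For a small $\eta>0$, let $\zeta:=\eta^{p-1}$ and $\kappa:=(1+4\eta^p)^{1/p}$. For $\alpha,\theta\in\T$, we define
\[\xi_\alpha(\theta):=2\cos2\pi\theta+2\cos2\pi(2\theta+\alpha),\]
\[u_\alpha:=\frac{1+\eta\xi_\alpha}{\kappa},\qquad v_\alpha:=\frac{1+\zeta\xi_\alpha}{\kappa^{p-1}},\qquad w_\alpha:=u_\alpha v_\alpha.\]
On any coset $\Theta$ of $b^{-1}\Z/\Z$, we have $\E_\Theta\xi_\alpha=0$ and $\E_\Theta\xi_\alpha^2=4$. Hence $\E_\Theta w_\alpha=1$.

\begin{lemma}\label{lem:digit}
If $\eta$ is sufficiently small, then for every $\alpha$, every such coset $\Theta$ and every $a:\Theta\to\mathbb{C}$,
\[\Big(\sum_{x\bmod b}\Big|\sum_{\theta\in\Theta}a(\theta)e(x\theta)\Big|^p\Big)^{1/p}\le\big\|v_\alpha\,(w_\alpha/b)^{-1/q'}a\big\|_{\ell^q(\Theta)}.\]
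\end{lemma}

\begin{proof}
We write $a=u_\alpha\varphi/b$ and $U\varphi(x):=\E_{\theta\in\Theta}\,u_\alpha(\theta)\varphi(\theta)e(x\theta)$ for $|x|\le5$. We must show that
\[\Phi(\varphi):=\log\|U\varphi\|_{\ell^p}-\tfrac1q\log\E_\Theta\big(w_\alpha|\varphi|^q\big)\le0\quad\text{for all }\varphi\ne0.\]
Since $U1(x)=\widehat{u_\alpha}(-x)$, we have $\Phi(1)=0$. Moreover $|U1|^{p-2}\overline{U1}=\widehat{v_\alpha}$, so for every $\psi$,
\[\sum_x|U1|^{p-2}\,\overline{U1}\,U\psi=\E_\Theta(w_\alpha\psi).\]
Thus $\varphi=1$ is a critical point of $\Phi$ for all values of the parameters.

We identify $\Theta$ with $\Z_b$ by writing $\theta=\theta_0+k/b$, where $\theta_0\in[0,1]$. The functional $\Phi$ is unchanged when $\varphi$ is multiplied by a nonzero scalar or by a character of $\Z_b$.

Suppose first that $\eta=0$, so that $\Phi$ does not depend on $\alpha$ or $\theta_0$. Then $\|U\varphi\|_{\ell^p}\le\|\varphi\|_{L^{p'}}\le\|\varphi\|_{L^q}$. Equality forces $|\varphi|$ to be constant, because $q>p'$. It then forces $\|U\varphi\|_{\ell^p}=\|U\varphi\|_{\ell^2}$, so $U\varphi$ is supported at one point. Hence $\Phi<0$ except at multiples of characters. For small $\psi$ with $\E\psi=0$, we have $\|U(1+\psi)\|_{\ell^p}^p=1+\|U\psi\|_{\ell^p}^p$, and therefore
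\[\Phi(1+\psi)=-\tfrac12\E\big((q-1)(\operatorname{Re}\psi)^2+(\operatorname{Im}\psi)^2\big)+o(\|\psi\|^2).\]
So the Hessian at $\psi=0$ is negative definite.

Since $p>2$, this Hessian is jointly continuous in $(\psi,\eta,\alpha,\theta_0)$ for small $\psi$. There is thus a fixed ball about $0$ in $\{\E\psi=0\}$ on which $\Phi(1+\psi)$ is concave for all small $\eta$ and all $\alpha,\theta_0$. As $0$ is a critical point, $\Phi(1+\psi)\le0$ on this ball. By invariance, $\Phi\le0$ on a fixed open neighborhood of the characters in projective space. On the compact complement, $\Phi$ is negative for $\eta=0$, and hence for all small $\eta$.
\end{proof}

Next we compute how the typical size of $v_\alpha$ depends on the phase. We define the Markov operator
\[\cL_\alpha f(\theta'):=\frac1b\sum_{b\theta=\theta'}w_\alpha(\theta)f(\theta),\]
and write $\chi_P$ for the Legendre symbol modulo $P$.

\begin{lemma}\label{lem:phase}
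If $\eta$ is sufficiently small, then $\|(\cL_\alpha f)'\|_\infty\le\frac12\|f'\|_\infty$ for all real $f\in C^1(\T)$. Consequently there is a number $H(\alpha)$ such that $\cL_\alpha^k(-\log v_\alpha)=H(\alpha)+O(2^{-k})$ uniformly. For every prime $P\equiv1\pmod4$, there are real numbers $H_P$ and $\Delta_P\asymp\sqrt P$ such that
\begin{equation}\label{eq:gauss}
\sum_{z\in\Z_P}H(tz^2/P)=H_P-\chi_P(t)\Delta_P\quad\text{for all }t\in\Z_P\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cL_\alpha1=1$, we may assume that $f$ vanishes somewhere. Then
\[\|(\cL_\alpha f)'\|_\infty\le b^{-1}(\|w_\alpha\|_\infty+\|w_\alpha'\|_\infty)\|f'\|_\infty\le\tfrac12\|f'\|_\infty.\]
The ranges of the functions $\cL_\alpha^kf$ are nested intervals of length at most $2^{-k}\|f'\|_\infty$. They shrink to a point $\pi_\alpha(f)$, and we put $H(\alpha):=\pi_\alpha(-\log v_\alpha)$.

Let $\|\cdot\|_W$ denote the sum of the absolute values of the Fourier coefficients of a function of $(\theta,\alpha)$, and let $O_W$ refer to this norm. As $w_\alpha$ has degree $4$ in $\theta$, the operator $\cL_\alpha$ sends $e(n\theta)$ either to $0$ or to a single term $\widehat{w_\alpha}(k)e((n+k)\theta/b)$. Here $\widehat{w_\alpha}(0)=1$, and $\widehat{w_\alpha}(k)=O_W(\eta)$ for $k\ne0$. So $\cL_\alpha$ does not increase $\|\cdot\|_W$, and neither does the limit $\pi_\alpha$. Also, if $f$ has degree at most $6$ in $\theta$, then $w_\alpha f$ has degree less than $b$, and $\pi_\alpha(f)=\int w_\alpha f\,d\theta$.

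We apply these facts to the expansion
\[\log(1+\zeta\xi_\alpha)=\zeta\xi_\alpha-\tfrac12\zeta^2\xi_\alpha^2+\tfrac13\zeta^3\xi_\alpha^3+O_W(\zeta^4).\]
With an absolute implied constant, we obtain
\[H(\alpha)=(p-1)\log\kappa-\kappa^{-p}\int\Big(\zeta\xi_\alpha+\big(\eta\zeta+\tfrac12\zeta^2\big)\xi_\alpha^2+\big(\tfrac12\eta\zeta^2-\tfrac16\zeta^3\big)\xi_\alpha^3\Big)d\theta+O_W(\eta\zeta^3).\]
The first three moments of $\xi_\alpha$ are $0$, $4$ and $6\cos2\pi\alpha$. Hence, for small $\eta$,
\[H(\alpha)=\text{const}-\beta\cos2\pi\alpha+\mathcal{E}(\alpha),\qquad\beta:=\kappa^{-p}(3\eta\zeta^2-\zeta^3)>0,\qquad\|\mathcal{E}\|_W\le\beta/2.\]
By the evaluation of Gauss sums, the left side of (\ref{eq:gauss}) equals
\[P\sum_{P\mid j}\widehat H(j)+\chi_P(t)\sqrt P\sum_j\chi_P(j)\widehat H(j).\]
Since $\chi_P(-1)=1$, the last sum is real and lies within $\beta/2$ of $-\beta$.
\end{proof}

We fix $\eta$ so that both lemmas hold. The next proposition is a weighted form of the theorem, and is the main step of the paper.

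\begin{proposition}\label{prop:weighted}
For every $L=2^m$ there are a cyclic group $\Gamma$ of odd order, a probability measure $\mu$ on $\Gamma$, a positive function $v$ on $\Gamma$, and a set $\Omega\subseteq\Gamma$ with $\mu(\Omega)\ge1/2$, such that:
\begin{enumerate}
\item[(a)] $\log|\Gamma|$, $|\log\mu(\gamma)|$ and $|\log v(\gamma)|$ are all $O(L)$.
\item[(b)] $|\sum_\gamma a(\gamma)v(\gamma)|\le\|\sum_\gamma a(\gamma)\gamma\|_{\ell^p(G)}$ for every $a$.
\item[(c)] For each $j\in\Z$, the set $\Omega_j:=\{\gamma\in\Omega:j\le-\log v(\gamma)<j+1\}$ satisfies $\mu(\Omega_j)\le1/L$ and
\[\Big\|\sum_{\gamma\in\Omega_j}a(\gamma)\gamma\Big\|_{\ell^p(G)}\ll\big\|v\,(L\mu)^{-1/q'}a\big\|_{\ell^q(\Omega_j)}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Parameters.} For $1\le i\le m$, let $\rho_i:=2^{\min(i,m-i)/4}$. We choose distinct primes $P_i\equiv1\pmod4$ in $[C_0\rho_i,2C_0\rho_i]$. This is possible for a large absolute constant $C_0$, since each of these intervals meets $O(1)$ of the others. We may also assume that $\sum_i1/P_i\le1/4$. Note that $\sum_iP_i^{-c}\ll1$ for each fixed $c>0$.

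Let $\tau_i:=Q2^i/\rho_i$, where $Q\ge1$ is a large constant. Until we fix $Q$, implied constants do not depend on it. We let $k_i$ be the least positive integer such that $S_i:=k_i\Delta_{P_i}$ satisfies
\begin{equation}\label{eq:sep}
S_i\ge1+\tau_i+\sum_{h<i}(S_h+\tau_h).
\end{equation}
Since $\Delta_{P_i}\ll\tau_i$, the sums $W_i:=\sum_{h\le i}(S_h+\tau_h)$ satisfy $W_i\le2W_{i-1}+O(\tau_i)$. Thus $S_i\le W_i\ll Q2^i\sum_h\rho_h^{-1}\ll Q2^i$. Setting $D_i:=k_iP_i$ and $D:=\sum_iD_i$, we have
\[D_i\ll Q2^i\rho_i^{1/2},\qquad D\ll QL.\]

\emph{Construction.} We take
\[\Gamma:=\Z_{P_1}\times\dots\times\Z_{P_m}\times b^{-D}\Z/\Z,\]
which is cyclic of odd order. For $\gamma=(t_1,\dots,t_m,\theta)$, we put $\theta_\ell:=b^{\ell-1}\theta$, so that $\theta_{D+1}=0$. We divide $\{1,\dots,D\}$, in increasing order, into blocks of lengths $D_1,\dots,D_m$. We further divide block $i$ into $P_i$ runs of $k_i$ consecutive indices, labelled by $z\in\Z_{P_i}$. For $\ell$ in run $z$ of block $i$, we set $\alpha_\ell:=t_iz^2/P_i$. We then define
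\[v(\gamma):=\prod_{\ell=1}^Dv_{\alpha_\ell}(\theta_\ell),\qquad\mu(\gamma):=\prod_{i=1}^m\frac1{P_i}\prod_{\ell=1}^D\frac{w_{\alpha_\ell}(\theta_\ell)}b.\]
The measure $\mu$ is the law of the following process. We treat the blocks in the order $m,m-1,\dots,1$. In block $i$ we first choose $t_i$ uniformly. Then, for $\ell$ decreasing through the block, we choose $\theta_\ell$ among the solutions of $b\theta_\ell=\theta_{\ell+1}$ with probability $w_{\alpha_\ell}(\theta_\ell)/b$. Property (a) will be clear once $Q$ is fixed.

Each $\alpha_\ell$ and each $\theta_\ell$ is a homomorphism from $\Gamma$ to $\T$. So the product defining $v$ expands as $v(\gamma)=\sum_{x\in G}g(x)\gamma(x)$, with $5^D$ terms. These terms correspond to distinct $x$, because the integers $\sum_\ell\epsilon_\ell b^{\ell-1}$ with $|\epsilon_\ell|\le2$ are distinct modulo $b^D$. Hence
\[\|g\|_{\ell^{p'}}^{p'}=\big(\kappa^{-p}(1+4\zeta^{p'})\big)^D=1,\]
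and (b) follows from H\"older's inequality.

\emph{The set $\Omega$.} Let $Y_\ell:=-\log v_{\alpha_\ell}(\theta_\ell)$, and let $X_i$ be the sum of the $Y_\ell$ over block $i$. We condition on $t_1,\dots,t_m$, and suppose that they are all nonzero. Then $\theta_D,\dots,\theta_1$ is a Markov chain. For $\ell'>\ell$, the conditional expectation of $Y_\ell$ given $\theta_{\ell'}$ is
\[\cL_{\alpha_{\ell'-1}}\cdots\cL_{\alpha_\ell}(-\log v_{\alpha_\ell})(\theta_{\ell'}).\]
By Lemma \ref{lem:phase}, this is constant up to $O(2^{\ell-\ell'})$. So $Y_\ell$ and $Y_{\ell'}$ have covariance $O(2^{\ell-\ell'})$, and $X_i$ has variance $O(D_i)$. Taking $\ell'$ to be the first index after the run containing $\ell$, we also see that $Y_\ell$ has mean $H(\alpha_\ell)+O(2^{\ell-\ell'})$. By (\ref{eq:gauss}), $X_i$ has mean $k_iH_{P_i}-\chi_{P_i}(t_i)S_i+O(P_i)$. By Chebyshev's inequality, the estimate
\begin{equation}\label{eq:typical}
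|X_i-k_iH_{P_i}+\chi_{P_i}(t_i)S_i|\le\tau_i
\end{equation}
fails with probability
\[\ll(D_i+P_i^2)\tau_i^{-2}\ll Q^{-1}2^{-i}\rho_i^{5/2}\le Q^{-1}2^{-3i/8}.\]
We fix $Q$ so that these probabilities sum to at most $1/4$. We let $\Omega$ be the set on which $t_i\ne0$ and (\ref{eq:typical}) holds for every $i$. Then $\mu(\Omega)\ge1/2$.

\emph{Proof of (c).} Suppose that two elements of $\Omega_j$ agree in all the choices made in the blocks $m,\dots,i+1$. Then they have the same value of $\chi_{P_i}(t_i)$. For otherwise, by (\ref{eq:typical}) and (\ref{eq:sep}), their values of $-\log v=\sum_hX_h$ would differ by at least
\[2S_i-2\tau_i-2\sum_{h<i}(S_h+\tau_h)\ge2.\]
So on $\Omega_j$ each $t_i$ is confined either to the quadratic residues or to the nonresidues, and the earlier choices determine which. It follows that $\mu(\Omega_j)\le2^{-m}$.

At each stage of the process, the choices made so far are the image of $\gamma$ in a quotient of $\Gamma$. Each new choice extends this quotient by $\Z_{P_i}$ or by $\Z_b$. We apply Lemma \ref{lem:chain} successively to the images of $\Omega_j$ in these quotients.

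When $\theta_\ell$ is chosen, $\alpha_\ell$ is already known, and Lemma \ref{lem:digit} supplies the weight $v_{\alpha_\ell}(w_{\alpha_\ell}/b)^{-1/q'}$. When $t_i$ is chosen, we apply Lemma \ref{lem:ST} to the residues or the nonresidues, for which $\sigma\ll P_i^{-1/2}$. This supplies the constant weight $(1+O(P_i^{-c}))(P_i/2)^{1/q'}$, for some fixed $c>0$. The product of all these weights is $O(v\,(L\mu)^{-1/q'})$, since $\sum_iP_i^{-c}\ll1$.
\end{proof}

We now convert weights into sets. Let $\delta>0$ be a small constant, depending on $p$ and $q$. By (a), there is a prime $M$ with $\log M\ll L$ such that $L$, $|\Gamma|$ and all the numbers $\mu(\gamma)v(\gamma)^{-r'}$ lie in $[M^{-\delta},M^\delta]$. Given a parameter $\lambda$ with $M^{2/p}\le\lambda\le M^{1-2\delta}$, we put
\[n_\gamma:=\lambda\mu(\gamma)v(\gamma)^{-r'}\qquad(\gamma\in\Omega).\]
Then $\sum_\gamma n_\gamma\le M$. We form disjoint random sets $T_\gamma\subseteq\Z_M$ by placing each $t\in\Z_M$, independently, in $T_\gamma$ with probability $n_\gamma/M$. By Bernstein's inequality, with probability tending to $1$ as $L\to\infty$,
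\begin{equation}\label{eq:random}
n_\gamma/2\le|T_\gamma|\le2n_\gamma\quad\text{and}\quad|\E_{t\in T_\gamma}e(ty/M)|\le n_\gamma^{-1/3}\quad\text{for all }\gamma\in\Omega,\ y\ne0.
\end{equation}
We assume that this holds. Our set is
\[A:=\{(\gamma,t):\gamma\in\Omega,\ t\in T_\gamma\}.\]
It lies in the cyclic group $\Gamma\times\Z_M$, and $\log|A|\ll L$. We let $A_j$ be the part of $A$ with $\gamma\in\Omega_j$. By (c),
\begin{equation}\label{eq:size}
|A_j|\ll N_j:=(\lambda/L)e^{jr'}.
\end{equation}
For coefficients $a$ on $A$, we write
\[a_\gamma:=a(\gamma,\cdot),\qquad F_\gamma(y):=\sum_{t\in T_\gamma}a_\gamma(t)e(ty/M),\qquad F(x,y):=\sum_{\gamma\in\Omega}F_\gamma(y)\gamma(x).\]

\begin{lemma}\label{lem:sets}
There is a nonzero $a\ge0$ with $\|F\|_{\ell^p(G\times\Z_M)}\gg\lambda^{1/r'}\|a\|_{\ell^r}$. On the other hand, suppose that $a$ and a set $Y\subseteq\Z_M$ satisfy
\begin{equation}\label{eq:fiber}
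\|F_\gamma\|_{\ell^p(Y)}\ll|T_\gamma|^{1/q'}\|a_\gamma\|_{\ell^q}\quad\text{for all }\gamma\in\Omega.
\end{equation}
Then
\[\|F\|_{\ell^p(G\times Y)}\ll(\lambda/L)^{1/r'}\sum_jN_j^{1/r-1/q}\|a\|_{\ell^q(A_j)}.\]
\end{lemma}

\begin{proof}
For the first statement we take $a(\gamma,t)=v(\gamma)^{r'-1}$. By (b),
\[\|F(\cdot,0)\|_{\ell^p(G)}\ge\sum_{\gamma\in\Omega}|T_\gamma|v(\gamma)^{r'}=\|a\|_{\ell^r}^r\asymp\lambda.\]
For the second, we apply (c) to the coefficients $F_\gamma(y)$ for each $y\in Y$. By Minkowski's inequality and (\ref{eq:fiber}), the part of $F$ coming from $A_j$ has norm
\[\ll\Big(\sum_{\gamma\in\Omega_j}\Big[v(\gamma)\Big(\frac{|T_\gamma|}{L\mu(\gamma)}\Big)^{1/q'}\Big]^q\|a_\gamma\|_{\ell^q}^q\Big)^{1/q}.\]
On $\Omega_j$, the quantity in square brackets is comparable to $e^{-j}N_j^{1/q'}=(\lambda/L)^{1/r'}N_j^{1/r-1/q}$. We sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
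We take $\lambda=M^{1-2\delta}$, so that $n_\gamma\ge M^{1-3\delta}$. For small $\delta$, Lemma \ref{lem:ST} and (\ref{eq:random}) give (\ref{eq:fiber}) with $Y=\Z_M$, for every $a$. If $a$ is the characteristic function of $B\subseteq A$, then Lemma \ref{lem:sets} and (\ref{eq:size}) give
\[\|F\|_{\ell^p(G\times\Z_M)}\ll(\lambda/L)^{1/r'}\sum_jN_j^{1/r-1/q}\min(N_j,|B|)^{1/q}\ll(\lambda/L)^{1/r'}|B|^{1/r}.\]
Here we have used that $q<r$ and that the $N_j$ form a geometric progression. Comparing this with the first statement of Lemma \ref{lem:sets}, we obtain $K_{r,p}(A)\gg L^{1/r'}R_{r,p}(A)$.
\end{proof}

\section{A Counterexample for $\Lambda(p)$ Sets}\label{sec:lambda}

The sets just constructed are dense, and their restricted constants are large. To make these constants bounded we must use much sparser sets $T_\gamma$, for which Lemma \ref{lem:ST} is too weak.

\subsection{A Probabilistic Lemma}

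The following lemma is a level set version of Bourgain's $\Lambda(p)$ theorem \cite{B} (see also \cite{T}). We include a proof because we need it slightly above the critical density. The proof uses sparse approximation by entropy descent, as in Lee \cite{L}. Burstein, Iosevich and Krause \cite{BIK1,BIK2} have used greedy and entropic approximations of this kind to prove Bourgain's theorem and restricted isometry estimates.

\begin{lemma}\label{lem:sparse}
Fix $\delta>0$, and let $T\subseteq\Z_M$ contain each element independently with probability $n/M$. With probability tending to $1$ as $M\to\infty$, every $f$ with spectrum in $T$ and $\|f\|_{L^2}\le1$ satisfies
\[M^{-1}|\{y:|f(y)|>s\}|\ll e^{-cs^2}+nM^{\delta-1}s^{-2}\quad\text{for all }s>0.\]
Here $c>0$ and the implied constant depend only on $\delta$.
\end{lemma}

\begin{proof}
For a set $Z\subseteq\Z_M$ of density $\nu>0$, let $g:=\nu^{-1}1_Z$ and $\widehat g(t):=\E_y\,g(y)e(-ty/M)$. We will show that, with high probability,
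\begin{equation}\label{eq:spec}
\sum_{t\in T}|\widehat g(t)|^2\ll\log(e/\nu)+nM^{\delta-1}\nu^{-1}\quad\text{for every }Z.
\end{equation}
This suffices. Indeed, $\{|f|>s\}$ is covered by the four sets $Z=\{\operatorname{Re}(i^kf)>s/2\}$. For each nonempty one, the Cauchy--Schwarz inequality shows that the left side of (\ref{eq:spec}) is at least $|\E gf|^2\ge s^2/4$.

Let $\mathcal{F}$ consist of the functions $\pm\cos(2\pi ty/M)$ and $\pm\sin(2\pi ty/M)$, and let $J:=\lceil\log_2M\rceil$. We approximate $g$ by a probability density $h$, starting from $h=1$, in stages $j=1,\dots,J$. In stage $j$, as long as some $\varphi\in\mathcal{F}$ has $\E(g-h)\varphi>2^{-j}$, we replace $h$ by $he^{2^{-j}\varphi}/\E(he^{2^{-j}\varphi})$. By Hoeffding's lemma, such an update changes the relative entropy $\E\,g\log(g/h)$ by
\[-2^{-j}\E g\varphi+\log\E\big(he^{2^{-j}\varphi}\big)\le-2^{-j}\E(g-h)\varphi+\tfrac12 4^{-j}\le-\tfrac12 4^{-j}.\]
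The relative entropy is nonnegative and is initially $\log(1/\nu)$. So if $U_j$ is the total number of updates in the stages $1,\dots,j$, then $\sum_j4^{-j}U_j\ll\log(1/\nu)$.

Let $h_j$ be the density at the end of stage $j$, so that $\|\widehat g-\widehat{h_j}\|_\infty\le2\cdot2^{-j}$. The set $V_j:=\{t:|\widehat{h_j}(t)|>4\cdot2^{-j}\}$ satisfies
\[\{|\widehat g|>6\cdot2^{-j}\}\subseteq V_j\subseteq\{|\widehat g|>2\cdot2^{-j}\}.\]
Since $|\widehat g|\le1$ and $\sum_t|\widehat g(t)|^2=\nu^{-1}$, it follows that
\begin{equation}\label{eq:layers}
\sum_{t\in T}|\widehat g(t)|^2\ll1+\sum_j4^{-j}|V_j\cap T|,\qquad\sum_j4^{-j}|V_j|\ll\nu^{-1}.
\end{equation}

The set $V_j$ is determined by $j$ and the list of updates. As $Z$ and $j$ vary, the number of sets $V$ that arise from exactly $U$ updates is therefore at most $J(4MJ)^U\le M^{2(U+1)}$. For each of them, the Chernoff bound shows that
\[|V\cap T|\le3nM^{\delta-1}|V|+4(U+1)/\delta\]
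fails with probability at most $M^{-4(U+1)}$. With probability $1-O(M^{-2})$, these inequalities hold for all $U$ and $V$. Substituting them in (\ref{eq:layers}) gives (\ref{eq:spec}).
\end{proof}

\subsection{Proof of Theorem 2}

It is enough to prove the following statement.

\begin{thm2}
Let $p>2$. For every sufficiently large $L=2^m$ there is a set $A\subset\Z$ with $\log|A|\ll L$ and $K_{2,p}(A)\gg\sqrt L$ which satisfies (\ref{eq:half}) with $C\ll1$.
\end{thm2}

Indeed, to obtain the infinite set we translate these finite sets into distinct dyadic intervals and take their union. The union is not a $\Lambda(p)$ set. It satisfies (\ref{eq:half}), because we may choose a half in each dyadic interval and apply the Littlewood--Paley inequality $\|\sum_kf_k\|_{L^p}\ll(\sum_k\|f_k\|_{L^p}^2)^{1/2}$ to the dyadic pieces $f_k$.

\begin{proof}
We use the set $A$ of Section \ref{sec:main} with $r=2$ and
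\[\lambda:=L(|\Gamma|M)^{2/p}.\]
Then $n_\gamma\ge M^{2/p-\delta}$ and $n:=\sum_\gamma n_\gamma\le M^{2/p+4\delta}$. We may assume that (\ref{eq:random}) holds and that $T:=\bigcup_\gamma T_\gamma$ satisfies the conclusion of Lemma \ref{lem:sparse}. Passing from $\ell^p$ to $L^p$ multiplies norms by $(|\Gamma|M)^{-1/p}=(L/\lambda)^{1/2}$. So the first statement of Lemma \ref{lem:sets} gives $K_{2,p}(A)\gg\sqrt L$.

We claim that for all coefficients $a$,
\begin{equation}\label{eq:final}
\|F\|_{L^p(G\times\Z_M)}\ll\|a\|_{\ell^2}+\sum_jN_j^{1/2-1/q}\|a\|_{\ell^q(A_j)}.
\end{equation}
We normalize $\|a\|_{\ell^2}=1$, put $s_0:=M^{9/(10p)}$, and define
\[Y:=\{y\in\Z_M:|F_\gamma(y)|>s_0/|\Gamma|\text{ for some }\gamma\in\Omega\}.\]

We first consider $y\notin Y$, where $|F(x,y)|\le s_0$. Since the $T_\gamma$ are disjoint, for each $x$ the function $F(x,\cdot)$ has spectrum in $T$ and $L^2$ norm $1$. Integrating the bound of Lemma \ref{lem:sparse} over $0<s\le s_0$, we find that for small $\delta$,
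\[\frac1M\sum_{y\notin Y}|F(x,y)|^p\ll1+nM^{\delta-1}s_0^{p-2}\le1+M^{5\delta-(1-2/p)/10}\ll1.\]
This accounts for the first term in (\ref{eq:final}).

We now consider $y\in Y$. Applying Lemma \ref{lem:sparse} to each $F_\gamma$ gives $|Y|\ll M^{1/(5p)+8\delta}$. For small $\delta$ we thus have $|Y|n_\gamma^{-1/3}\ll1$. By (\ref{eq:random}) and Schur's test, the Gram matrix of the vectors $(e(ty/M))_{t\in T_\gamma}$, $y\in Y$, has norm $O(|T_\gamma|)$. With $Y$ held fixed, the map from coefficients on $T_\gamma$ to their exponential sum on $Y$ therefore has norm $O(|T_\gamma|^{1/2})$ from $\ell^2$ to $\ell^2$. It has norm at most $1$ from $\ell^1$ to $\ell^\infty$. By interpolation, and since $p>q'$,
\[\|F_\gamma\|_{\ell^p(Y)}\le\|F_\gamma\|_{\ell^{q'}(Y)}\ll|T_\gamma|^{1/q'}\|a_\gamma\|_{\ell^q}.\]
This is (\ref{eq:fiber}). Lemma \ref{lem:sets} now bounds the contribution of $G\times Y$ by the second term in (\ref{eq:final}), which proves the claim.

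Finally, let $B\subseteq A$. We obtain $B'$ from $B$ by removing all the sets $A_j$ with $N_j\le c_0|B|$. By (\ref{eq:size}), we have $|B'|\ge|B|/2$ if $c_0$ is a small enough constant. If $a$ is supported on $B'$, then $\|a\|_{\ell^q}\le|B|^{1/q-1/2}\|a\|_{\ell^2}$, and (\ref{eq:final}) gives
\[\|F\|_{L^p}\ll\Big(1+\sum_{j:\,N_j>c_0|B|}(|B|/N_j)^{1/q-1/2}\Big)\|a\|_{\ell^2}\ll\|a\|_{\ell^2}.\]
So $A$ satisfies (\ref{eq:half}). We pass to $\Z$ by the Marcinkiewicz--Zygmund inequality, as before.
\end{proof}

\section{The Discrete Cube}\label{sec:cube}

To obtain Theorems \ref{thm:main} and \ref{thm:lambda} for sets of Walsh functions, we make three substitutions.

First, we let the $\theta_\ell$ be separate coordinates in $\F_2^2$, and we take the phases in $\F_2$. We put $\xi_\alpha:=(-1)^\alpha\xi$, where $\xi$ is the sum of the three nontrivial characters of $\F_2^2$, and $\kappa:=(1+3\eta^p)^{1/p}$. The proofs of Lemma \ref{lem:digit} and Proposition \ref{prop:weighted}(b) are unchanged, with $b=4$. Given the $t_i$, the variables $Y_\ell$ are now independent, with means $H(\alpha_\ell)$, where $H(\alpha):=-\E\,w_\alpha\log v_\alpha$. Since $\E\xi^3=6$, the expansion in Lemma \ref{lem:phase} gives $H(1)>H(0)$ for small $\eta$.

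Second, we replace $\Z_P$ by $\F_2^{2k}$, where $P=4^k$, and choose such values $P_i\asymp\rho_i$ with $\sum_i1/P_i\le1/4$. They need not be distinct. Let $\mathcal{Q}(z):=z_1z_2+\dots+z_{2k-1}z_{2k}$. A block now has one run for each $z$ with $\mathcal{Q}(z)=1$, and this run has phase $z\cdot t$. From the identity $\sum_z(-1)^{\mathcal{Q}(z)+z\cdot t}=(-1)^{\mathcal{Q}(t)}\sqrt P$, we find that for $t\ne0$,
\[|\{z:\mathcal{Q}(z)=1,\ z\cdot t=1\}|=\tfrac14\big(P-\sqrt P+(-1)^{\mathcal{Q}(t)}\sqrt P\big).\]
This gives the analogue of (\ref{eq:gauss}), with $\chi_P(t):=-(-1)^{\mathcal{Q}(t)}$ and $\Delta_P:=\frac14(H(1)-H(0))\sqrt P$. The same identity shows that the two sets $\{t\ne0:\chi_P(t)=\pm1\}$ have density $\frac12+O(P^{-1/2})$ and satisfy $\sigma\ll P^{-1/2}$. So Proposition \ref{prop:weighted} holds for a group $\F_2^d$, with the harmless change that $\mu(\Omega_j)\ll1/L$.

Third, we take $M$ to be a power of two and replace $\Z_M$ by the cube of that size. Lemmas \ref{lem:ST}, \ref{lem:sets} and \ref{lem:sparse} do not use the cyclic structure, so the remaining arguments apply as written. For the infinite set, we place the finite sets in disjoint groups of coordinates, translated so as to avoid the trivial character. The corresponding sums are then independent with mean zero, which gives the square function inequality used above.

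\end{document}
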